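# The optimal exponent in Vafa's theorem, and Kashina's conjecture for factorizable Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be the order of the twist of a modular category of global dimension $D$. Etingof proved that $N$ divides $D^{5/2}$ and that the exponent cannot be lowered below $2$. We close this gap by proving that $N$ divides $D^2$. If $D$ is an integer, then $N$ divides $4D$. We prove Kashina's conjecture, $\exp H\mid\dim H$, for all factorizable semisimple Hopf algebras. Hence $\exp H\mid(\dim H)^2$ for every semisimple Hopf algebra, improving the cubic bound of Etingof and Gelaki. We also prove the sharp bound $\operatorname{FSexp}\mathcal C\mid(\dim\mathcal C)^2$ for every integral fusion category.

## 1. Introduction

We work over $\mathbb C$. Divisibility is understood in the ring $\mathbb A$ of all algebraic integers. For a prime $p$, the letter $v$ denotes any extension of the $p$-adic valuation to $\overline{\mathbb Q}$, with $v(p)=1$. We write $\operatorname{Nm}(D)$ for the product of the distinct Galois conjugates of $D$.

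The exponent of a finite group divides its order. We study three quantum versions of this fact.

### Previous results

**Modular categories.** By Vafa's theorem, the twist of a modular category has finite order $N$. Etingof [E, Theorem 5.1] proved in 2002 that $N\mid D^{5/2}$, where $D$ is the global dimension. He observed that $5/2$ cannot be replaced by anything less than $2$, leaving the optimal exponent undetermined.

Czenky, Plavnik and Schopieray [CPS] obtained bounds on the size of $N$. If $N$ is a power of a prime $p$, they show that $N\le\operatorname{Nm}(D)$ for odd $p$ and $N\le4\operatorname{Nm}(D)$ for $p=2$. For general $N$, they bound each prime power dividing $N$ in terms of the geometric mean of the conjugates of $D$.

**Hopf algebras.** The exponent $\exp H$ of a semisimple Hopf algebra $H$ is the least $n\ge1$ such that $h_1h_2\cdots h_n=\varepsilon(h)1$ for all $h\in H$. Kashina [Ka] conjectured that $\exp H\mid\dim H$. Etingof and Gelaki [EG] proved in 1999 that $\exp H\mid(\dim H)^3$, which to my knowledge is still the best general bound. The conjecture is known for triangular Hopf algebras [EG] and, by recent work of Li [Li], for group-theoretical ones.

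**Integral fusion categories.** These are the representation categories of semisimple quasi-Hopf algebras. Ng and Schauenburg [NS1] proved that the Frobenius–Schur exponent $\operatorname{FSexp}\mathcal C$ divides $(\dim\mathcal C)^4$. For group-theoretical $\mathcal C$ they proved that it divides $(\dim\mathcal C)^2$, and that this is sharp. See also Natale [Na].

### New results

**Theorem A.** *Let $\mathcal M$ be a modular category of global dimension $D$ whose twist has order $N$.*

1. *$N$ divides $D^2$.*
2. *$v(N)\le\lceil v(D)\rceil$ if $p$ is odd, and $v(N)\le\lceil v(D)\rceil+2$ if $p=2$. Consequently $N\mid4\operatorname{Nm}(D)$, and $N\mid\operatorname{Nm}(D)$ if $N$ is odd. In particular, $N\mid 4D$ if $D\in\mathbb Z$.*

The semion category has $N=4$ and $D=2$, so the optimal exponent in Etingof's theorem is exactly $2$. Part (2) removes the prime-power hypothesis from the norm bounds of [CPS] and turns them into divisibilities. The constant $4$ is attained by the Ising category, where $N=16$ and $D=4$.

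**Theorem B.** *If $H$ is a factorizable semisimple Hopf algebra, then $\exp H$ divides $\dim H$. For an arbitrary semisimple Hopf algebra $H$, $\exp H$ divides $(\dim H)^2$.*

**Theorem C.** *If $\mathcal C$ is an integral fusion category with its canonical spherical structure, then $\operatorname{FSexp}\mathcal C$ divides $(\dim\mathcal C)^2$.*

Equality holds in Theorem C for $\operatorname{Vec}_{\mathbb Z/n}^{\omega}$ when $\omega$ generates $H^3(\mathbb Z/n,\mathbb C^\times)$ [NS1]. Kashina's conjecture for arbitrary semisimple Hopf algebras is not proved here.

### Method

The starting point is the idea behind the classification of transitive modular categories by Ng, Wang and Zhang [NWZ]. The Galois symmetry $t_{\hat\sigma X}=\sigma^2(t_X)$ forces a simple object whose normalized twist has large order to have a large Galois orbit. They compare the size of this orbit with dimensions of representations of $\mathrm{SL}_2(\mathbb Z)$.

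We measure the orbit by ramification instead. Its number field contains a real cyclotomic field, and the different of that number field divides $D/d_X^2$. This gives Theorem A, and Theorems B and C at odd primes. At the prime $2$ we combine Galois symmetry with refinements of the determinant method of [E, EG].

## 2. Background

See [EGNO] for general background. Let $\mathcal M$ be a modular category. Its simple objects $X$ have dimensions $d_X$ and twists $\theta_X$. Put
$$D=\sum_X d_X^2,\qquad T=\operatorname{diag}(\theta_X),\qquad N=\operatorname{ord}T,\qquad S_{XY}=\operatorname{tr}(c_{Y,X^*}c_{X^*,Y}),$$
where $c$ is the braiding. Let $K$ be the Grothendieck ring and $\zeta_n=e^{2\pi i/n}$. We use the following facts.

**(F1)** [EGNO, §§8.13–8.14] The maps $\chi_X(Y)=S_{XY}/d_X$ are exactly the distinct characters of $K$. Their values are algebraic integers, $\chi_X(Y^*)=\overline{\chi_X(Y)}$, and
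$$\sum_Y\chi_X(Y)\chi_{X'}(Y^*)=\delta_{X,X'}\,f_X,\qquad f_X:=D/d_X^2 .$$
In particular, $f_X$ is an algebraic integer dividing $D$.

**(F2)** [DLN, Theorem II] Let $\tau=\sum_X d_X^2\theta_X$, and let $\gamma$ be a cube root of the root of unity $\xi=\tau/\sqrt D$. The matrix $s=S/\sqrt D$ is symmetric and unitary. Put $t=T/\gamma=\operatorname{diag}(t_X)$ and $M=\operatorname{ord}t$. Then
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto s,\qquad \begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto t$$
defines a representation $\rho$ of $\mathrm{SL}_2(\mathbb Z/M)$ over $\mathbb Q(\zeta_M)$. Each $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ determines a permutation $\hat\sigma$ of the simple objects and signs $\epsilon_\sigma(X)$ such that
$$\sigma\circ\chi_X=\chi_{\hat\sigma X},\qquad \sigma(s_{XY})=\epsilon_\sigma(X)\,s_{\hat\sigma X,Y},\qquad t_{\hat\sigma X}=\sigma^2(t_X).$$
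If $\sigma(\zeta_M)=\zeta_M^a$, then
$$G_\sigma:=\sigma(s)s^{-1}=\rho\big(\operatorname{diag}(a,a^{-1})\big).$$
Since $\theta_X=t_X/t_{\mathbf 1}$, we have $N\mid M$.

**(F3)** [NS2] The entries of $S$ lie in $\mathbb Q(\zeta_N)$.

**(F4)** [E, Theorem 5.1] $v(N)\le\frac52\,v(D)$ for every $p$ and $v$.

We also use standard facts on differents of cyclotomic fields and the conductor–discriminant formula [Wa].

## 3. Ramification and the proof of Theorem A

Let $F_X$ be the abelian number field generated by the values of $\chi_X$. Write $\mathfrak D_F$ for the different of a number field $F$ over $\mathbb Q$. The first lemma is a form of the classical duality argument for symmetric orders, as in Jacobinski's conductor formula for group rings.

**Lemma 3.1.** *For every simple object $X$, we have $f_X\in\mathfrak D_{F_X}$.*

*Proof.* Write $F=F_X$ and $\chi=\chi_X$. Let $\alpha\in\mathfrak D_F^{-1}$. By the definition of the inverse different,
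$$z=\sum_Y\operatorname{Tr}_{F/\mathbb Q}\big(\alpha\chi(Y^*)\big)\,Y$$
has integer coefficients. So $z\in K$, and $\chi(z)$ is an algebraic integer.

For $1\ne\sigma\in\operatorname{Gal}(F/\mathbb Q)$, the character $\sigma\circ\chi$ differs from $\chi$. Hence (F1) gives
$$\chi(z)=\sum_{\sigma}\sigma(\alpha)\sum_Y\chi(Y)\,\sigma\big(\chi(Y^*)\big)=\alpha f_X .$$
Thus $f_X\mathfrak D_F^{-1}\subseteq\mathcal O_F$. ∎

**Proposition 3.2.** *Suppose $p^k$ divides the order of $t_X$. Then*
$$v(f_X)\ \ge\ \begin{cases} k-\dfrac1{p-1}-\dfrac1{p^{k-1}(p-1)} & \text{if } p \text{ is odd and } k\ge1,\\[3mm] k-2-2^{3-k} & \text{if } p=2 \text{ and } k\ge3.\end{cases}$$

*Proof.* Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/F_X)$. Then $\hat\sigma X=X$, so $\sigma^2(t_X)=t_X$. If $\sigma(\zeta_{p^k})=\zeta_{p^k}^a$, it follows that $a^2\equiv1\pmod{p^k}$.

Put $j=k$ for odd $p$, and $j=k-1$ for $p=2$. Then $a\equiv\pm1\pmod{p^j}$. Therefore $F_X$ contains $E=\mathbb Q(\zeta+\zeta^{-1})$, where $\zeta=\zeta_{p^j}$. By Lemma 3.1 and transitivity of the different, $v(f_X)\ge v(\mathfrak D_E)$.

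The different of $\mathbb Q(\zeta)$ has valuation $j-1/(p-1)$. The relative different of $\mathbb Q(\zeta)/E$ is generated by $\zeta-\zeta^{-1}$. This element has valuation $1/(p^{k-1}(p-1))$ for odd $p$, and $2^{3-k}$ for $p=2$. Subtracting gives the result. ∎

The prime transitive categories of [NWZ] attain this bound. They have $N=p\ge5$ and $D=p/(4\sin^2(\pi/p))$, so $v(D)=1-2/(p-1)$.

**Proof of Theorem A.** Fix $p$ and $v$, and put $k=v(N)$ and $w=v(D)$. We must prove $k\le2w$, together with the inequality in (2). We may assume $k\ge1$. Then $w>0$ by (F4).

Since $N\mid M$, some $t_X$ has order divisible by $p^k$. Since $w\ge v(f_X)$, the bounds of Proposition 3.2 hold for $w$.

*Case $p\ge5$.* We have $w\ge k-\frac12$. So $k\le 2w$ and $k\le\lceil w\rceil$.

*Case $p=3$.* If $k\ge2$, then $w\ge k-\frac23$, and both conclusions follow. If $k=1$, then $3$ has ramification index $2$ in $\mathbb Q(\zeta_N)$. So $w\in\frac12\mathbb Z$ by (F3). Thus $w\ge\frac12$, which suffices.

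*Case $p=2$.* If $k\ge4$, then $w\ge k-\frac52$, so $k\le\lceil w\rceil+2$. For $k\le3$ this inequality follows from $w>0$.

It remains to prove $k\le 2w$. If $k\ge5$, then $w\ge k-\frac94\ge k/2$. If $k\le4$ and $w\ge2$, there is nothing to prove. So suppose $w<2$.

Let $F=F_{\mathbf 1}$. This field contains $D=f_{\mathbf 1}$, and $v(\mathfrak D_F)<2$ by Lemma 3.1. The inertia group of $F$ at $2$ is a quotient of some $(\mathbb Z/2^a)^\times$, so its order $e$ is a power of $2$. Regard its $e$ characters as Dirichlet characters of $2$-power conductor. By the conductor–discriminant formula, $v(\mathfrak D_F)$ is the average of the valuations of their conductors.

One conductor is $1$, at most one is $4$, and all others are divisible by $8$. If $e\ge4$, we would get
$$v(\mathfrak D_F)\ge\frac{2+3(e-2)}{e}\ge2 .$$
Hence $e\le2$, and $w\in\{\frac12,1,\frac32\}$. For these three values, (F4) gives $k\le\lfloor 5w/2\rfloor=2w$.

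Finally, $v(\operatorname{Nm}D)$ is an integer that is at least $w$, so it is at least $\lceil w\rceil$. This gives the remaining assertions of (2). ∎

## 4. The prime 2: objects of even dimension

From now on $p=2$. Write $N=2^kN'$ with $N'$ odd. Call a simple object $X$ *top* if $2^k$ divides the order of $\theta_X$. Top objects always exist.

**Proposition 4.1.** *Suppose that all $d_X$ are positive integers and that every top object has even dimension. Then $k\le v(D)$.*

*Proof.* Let $X$ be a top object. The number $f_X$ is a rational integer, and
$$v(D)=v(f_X)+2v(d_X)\ge v(f_X)+2 .$$
This settles the case $k\le2$.

The character $\chi_{\mathbf 1}$ is rational, so $\hat\sigma\mathbf 1=\mathbf 1$ for every $\sigma$. Thus $t_{\mathbf 1}=\gamma^{-1}$ is fixed by every $\sigma^2$. This forces $\gamma^{24}=1$, and so $\xi^8=1$.

If $k\ge4$, it follows that $2^k$ divides the order of $t_X=\theta_X/\gamma$. By Proposition 3.2, the integer $v(f_X)$ exceeds $k-3$. Hence $v(D)\ge k$.

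It remains to exclude the case $k=3$, $v(D)=2$. In this case $f_X$ is odd. Choose $\sigma$ that fixes all roots of unity of odd order and raises those of $2$-power order to the fifth power. It fixes $i$, and hence fixes $\sqrt D$, because $D/4$ is odd.

*Step 1: $\gamma^{12}=1$.* The automorphism $\sigma$ negates $\theta_Y$ if $Y$ is top, and fixes it otherwise. Thus
$$\tau-\sigma(\tau)=2\sum_{Y\text{ top}}d_Y^2\theta_Y\in8\mathbb A .$$
If $\xi$ had order $8$, the left side would equal $2\tau$, which has valuation $2$. So $\gamma^{12}=\xi^4=1$. Consequently $M=8m$ with $m$ odd, and $8$ divides the order of $t_X$.

*Step 2: row $X$ of $G_\sigma$ is row $X$ of the identity matrix.* Since $f_X$ is odd, Lemma 3.1 shows that $F_X$ is unramified at $2$. So $F_X$ lies in a cyclotomic field of odd conductor, and is fixed by $\sigma$. Therefore $\sigma$ fixes $s_{XY}=\chi_X(Y)d_X/\sqrt D$ for every $Y$. The claim follows from $G_\sigma=\sigma(s)s^{-1}$.

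*Step 3: a contradiction.* Put $u=4m$. Then $2u\equiv u^2\equiv0\pmod M$ and $\sigma(\zeta_M)=\zeta_M^{1+u}$. In $\mathrm{SL}_2(\mathbb Z/M)$ we have
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}=\begin{pmatrix}1+u&0\\0&1+u\end{pmatrix}\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}.$$
Applying $\rho$ gives $tLt^{-1}=G_\sigma Lt^u$, where $L=st^{-u}s^{-1}$. Compare the $(X,X)$ entries, using Step 2 and $t_X^u=-1$. We get $L_{XX}=-L_{XX}$, so $L_{XX}=0$.

Every $t_Y^{-u}$ equals $\pm1$. Hence
$$0=f_XL_{XX}=\sum_Y|\chi_X(Y)|^2\,t_Y^{-u}\equiv\sum_Y|\chi_X(Y)|^2=f_X\pmod{2\mathbb A}.$$
This contradicts the fact that $f_X$ is odd. ∎

## 5. Hopf algebras: proof of Theorem B

**Lemma 5.1.** *Let $0\le n<k$. Let $U$ be an operator on a finite-dimensional space such that $U^{2^k}=1$ and $\operatorname{Tr}U^j\in2^n\mathbb A$ for all $j\ge 1$. Then $(\det U)^{2^{k-n}}=1$.*

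*Proof.* Write the eigenvalues as $\zeta^{a_i}$, with $\zeta=\zeta_{2^k}$ and $a_i\ge0$. Put $g(x)=\sum_i x^{a_i}$. Then $\operatorname{Tr}U^j=g(\zeta^j)$ and $\det U=\zeta^{g'(1)}$. So it suffices to prove the following claim.

*If $0\le n<k$, $g\in\mathbb Z[x]$, and $g(\omega)\in2^n\mathbb A$ whenever $\omega^{2^k}=1$, then $2^n\mid g'(1)$.*

We use induction on $n$, the case $n=0$ being trivial. Divide with remainder:
$$g=(x^{2^{k-1}}+1)h+r,\qquad \deg r<2^{k-1}.$$
Since $r(\zeta)=g(\zeta)\in2^n\mathbb Z[\zeta]$, we have $r\in2^n\mathbb Z[x]$. If $\omega^{2^{k-1}}=1$, then $2h(\omega)=g(\omega)-r(\omega)\in2^n\mathbb A$. By induction, $2^{n-1}\mid h'(1)$. Therefore $2^n$ divides
$$g'(1)=2^{k-1}h(1)+2h'(1)+r'(1).\qquad∎$$

**Proof of Theorem B.** Let $(H,R)$ be factorizable and semisimple. Its antipode $\mathsf S$ satisfies $\mathsf S^2=\mathrm{id}$ by the Larson–Radford theorem. The category $\mathcal M=\operatorname{Rep}H$ is modular, with $d_X=\dim X$ and $D=\dim H$.

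By [EG, Theorem 2.5], $\exp H$ is the order of the Drinfeld element of the double of $H$. This is the order of the twist of $Z(\mathcal M)\simeq\mathcal M\boxtimes\mathcal M^{\rm rev}$. Thus $\exp H=N$.

By Theorem A(2), $N'$ divides $D$. Put $n=v(D)$ and suppose that $k>n$. By Proposition 4.1, there is a top object $X$ of odd dimension.

Write $R=R^1\otimes R^2$. The coaction $x\mapsto x_{-1}\otimes x_0=R^2\otimes R^1x$ makes $X$ a Yetter–Drinfeld module, so
$$(h_1x)_{-1}h_2\otimes(h_1x)_0=h_1x_{-1}\otimes h_2x_0. \tag{1}$$
The twist is the partial trace of the braiding, which gives $x_{-1}x_0=\theta_Xx$. Define four operators on $X\otimes H$:
$$\begin{aligned}P(x\otimes h)&=h_2x\otimes h_1, & Q(x\otimes h)&=x_0\otimes hx_{-1},\\ P'(x\otimes h)&=h_1x\otimes h_2, & Q'(x\otimes h)&=x_0\otimes x_{-1}h.\end{aligned}$$
The inverses of the first two are
$$P^{-1}(x\otimes h)=\mathsf S(h_2)x\otimes h_1,\qquad Q^{-1}(x\otimes h)=x_0\otimes h\,\mathsf S(x_{-1}).$$
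Conjugation by $1\otimes\mathsf S$ carries $P^{-1}$ to $P'$ and $Q^{-1}$ to $Q'$. Moreover, by (1),
$$PQ(x\otimes h)=h_2x_{-1}x_0\otimes h_1x_{-2}=\theta_X\,h_2x_0\otimes h_1x_{-1}=\theta_X\,Q'P'(x\otimes h).$$
Taking determinants gives
$$\theta_X^{\,Dd_X}=(\det P\,\det Q)^2. \tag{2}$$

Write $h^{[j]}=h_1\cdots h_j$. By induction on $j$,
$$P^j(x\otimes h)=(h_2)^{[j]}x\otimes h_1,\qquad Q^j(x\otimes h)=x_0\otimes h\,(x_{-1})^{[j]}.$$
In particular $P^N=Q^N=1$.

Let $\Lambda\in H$ and $\lambda\in H^*$ be the integrals with $\varepsilon(\Lambda)=\lambda(1)=1$. The regular characters of $H^*$ and $H$ are $D\Lambda$ and $D\lambda$. Let $\phi\in H^*$ and $\kappa\in H$ be the characters of $X$ as a module and as a comodule. Then
$$\operatorname{Tr}P^j=D\,\phi(\Lambda^{[j]}),\qquad \operatorname{Tr}Q^j=D\,\lambda(\kappa^{[j]})=D\,\lambda^{[j]}(\kappa).$$
The numbers $\phi(\Lambda^{[j]})$ and $\lambda^{[j]}(\kappa)$ are higher Frobenius–Schur indicators for $H$ and $H^*$. They are traces of operators of finite order [KSZ, §2.3], hence algebraic integers.

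Lemma 5.1 therefore applies to $P^{N'}$ and $Q^{N'}$. Raise (2) to the power $N'$. The right side has order dividing $2^{k-n-1}$. The left side has order exactly $2^{k-n}$, because $X$ is top and $d_X$ is odd. This contradiction proves $\exp H\mid\dim H$.

Now let $H$ be any semisimple Hopf algebra. Its Drinfeld double is semisimple and factorizable of dimension $(\dim H)^2$. It contains $H$ as a Hopf subalgebra, so its exponent is a multiple of $\exp H$. Hence $\exp H\mid(\dim H)^2$. ∎

## 6. Integral fusion categories: proof of Theorem C

### 6.1. A lemma on derivations

Let $\mathcal M$ be a modular category with positive integer dimensions, and let $d:K\to\mathbb Z$ be the dimension character. A *derivation* will mean an additive map $\delta:K\to\mathbb Q/\mathbb Z$ such that
$$\delta(xy)=d(x)\delta(y)+d(y)\delta(x).$$
Every derivation vanishes at $1$ and has finite order. The next lemma is in the spirit of the comparison between cotangent spaces and congruence ideals of Gorenstein rings.

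**Lemma 6.1.** *Let $\delta_1,\delta_2$ be derivations, and let $y\in K$ satisfy $\delta_1(y)=0$. Then $\operatorname{ord}(\delta_1)\cdot\operatorname{ord}(\delta_2(y))$ divides $D$. In particular, the order of any derivation divides $D$.*

*Proof.* Let $\pi(x)$ be the coefficient of $\mathbf 1$ in $x\in K$. The form $(x,x')\mapsto\pi(xx')$ is unimodular, with dual bases $\{Y\}$ and $\{Y^*\}$. The element $\Omega=\sum_Y d_YY$ satisfies
$$\pi(\Omega w)=d(w),\qquad w\Omega=d(w)\Omega,\qquad d(\Omega)=D .$$

Let $\ell=\operatorname{ord}\delta_1$, and choose $x\in K$ with $\delta_1(x)=1/\ell$. Subtracting integers from $x$ and $y$, we may assume $d(x)=d(y)=0$. By unimodularity, there is $z\in K$ with $\delta_1(w)=\pi(zw)/\ell \bmod\mathbb Z$ for all $w\in K$.

For all $w$ we have $\delta_1(xw)=d(w)/\ell$ and $\delta_1(yw)=0$. By unimodularity again,
$$zx=\Omega+\ell w_1,\qquad zy=\ell w_2$$
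for some $w_1,w_2\in K$. Applying $d$ gives $d(w_1)=-D/\ell$ and $d(w_2)=0$. In particular $\ell\mid D$.

Since $y\Omega=0$ and $K$ is commutative, computing $xyz$ in two ways gives $yw_1=xw_2$. Applying $\delta_2$ to this equation gives $(D/\ell)\,\delta_2(y)=0$. ∎

### 6.2. The Drinfeld center

Let $\mathcal C$ be an integral fusion category, and put $D_0=\dim\mathcal C$ and $\mathcal M=Z(\mathcal C)$. Then $\mathcal M$ is modular with positive integer dimensions, $D=D_0^2$ and $\tau=D_0$ [Mü]. We take $\gamma=1$, so that $t=T$. By [NS1, Theorem 5.5], $\operatorname{FSexp}\mathcal C=N$.

Let $F:\mathcal M\to\mathcal C$ be the forgetful functor, $I$ its adjoint, and $A=I(\mathbf 1)$. Then $d(A)=D_0$ and $A\otimes Y\cong I(F(Y))$. Thus [NS1, Theorem 4.1] gives
$$\operatorname{tr}\big(\theta_{A\otimes Y}^{\,j}\big)=D_0\,\nu_j(F(Y))\qquad(j\ge1). \tag{3}$$
Here the indicator $\nu_j(V)$ is the trace of an operator of order dividing $j$ on $\operatorname{Hom}(\mathbf 1,V^{\otimes j})$. In particular, $\nu_j(V)\in\mathbb Q(\zeta_j)$ and $\nu_1(V)=\dim\operatorname{Hom}(\mathbf 1,V)$.

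Taking $j=1$ and $Y=\mathbf 1$ gives $\operatorname{tr}\theta_A=d(A)$. Since dimensions are positive, $\theta_A=\mathrm{id}$.

For simple $Z$, define $h_Z\in2^{-k}\mathbb Z/\mathbb Z$ by $\theta_Z^{N'}=e^{2\pi ih_Z}$. Let $q:K\to\mathbb Q/\mathbb Z$ be the additive map with $q(Z)=d_Zh_Z$, and put
$$b(x,y)=q(xy)-d(x)q(y)-d(y)q(x).$$
The form $b$ is symmetric, and $q(A)=0$.

**Lemma 6.2.**

1. *The form $b$ is a derivation in each variable.*
2. *There is a ring automorphism $\psi$ of $K$ such that $\psi(A)=A$ and $b(\psi x,\psi y)=9\,b(x,y)$.*
3. *If $k\ge2$ and $r=\lfloor k/2\rfloor$, then $2^rq(AY)=0$ for every object $Y$.*

*Proof.* (1) We follow [E]. For an automorphism $\varphi$ of an object $Y$, put
$$\det\varphi=\prod_{Z\text{ simple}}\det\big(\varphi\mid\operatorname{Hom}(Z,Y)\big)^{d_Z}.$$
This determinant is multiplicative and invariant under conjugation. Tensoring $\varphi$ with $\mathrm{id}_W$ raises it to the power $d(W)$. The identity $\theta_{Y\otimes Z}=(\theta_Y\otimes\theta_Z)c_{Z,Y}c_{Y,Z}$ gives
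$$e^{2\pi i\,b(Y,Z)}=\det(c_{Z,Y}c_{Y,Z})^{N'}.$$
By the hexagon axioms, the double braiding of $X\otimes Y$ with $Z$ is a product of conjugates of $c_{Z,X}c_{X,Z}\otimes\mathrm{id}_Y$ and $\mathrm{id}_X\otimes c_{Z,Y}c_{Y,Z}$. Taking determinants gives $b(XY,Z)=d_Y\,b(X,Z)+d_X\,b(Y,Z)$.

(2) Choose $\sigma$ that cubes all roots of unity of $2$-power order. The numbers $s_{X\mathbf 1}=d_X/D_0$ are positive and rational. So (F2) gives $\epsilon_\sigma(X)=1$ and $d_{\hat\sigma X}=d_X$ for all $X$. Apply $\sigma$ to the Verlinde formula
$$[X\otimes Y:Z]=\sum_W \frac{s_{XW}\,s_{YW}\,\overline{s_{ZW}}}{s_{\mathbf 1W}} .$$
This shows that $\hat\sigma$ extends to a ring automorphism $\psi$ of $K$. By (F2), $h_{\hat\sigma Z}=9h_Z$. Hence $q\circ\psi=9q$, and the formula for $b$ follows.

Let $a=(a_Y)$ be the vector of multiplicities of simple objects in $A$. Using $\theta_A=\mathrm{id}$ and (3), we get
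$$(Sa)_Y=\theta_Y^{-1}\operatorname{tr}\theta_{A\otimes Y^*}=\theta_Y^{-1}D_0\,a_Y=D_0\,a_Y .$$
Thus $sa=a$, and so $G_\sigma a=\sigma(s)a=\sigma(sa)=a$. Since $G_\sigma$ is the permutation matrix of $\hat\sigma$, we have $\psi(A)=A$.

(3) Consider the multiset of $2^k$-th roots of unity in which each simple $Z$ contributes $\theta_Z^{N'}$ with multiplicity $[A\otimes Y:Z]\,d_Z$. The product of its elements is $e^{2\pi i\,q(AY)}$. By (3), its $j$-th power sum is $D_0\,\nu_{jN'}(F(Y))$. With $l=\min(v(j),k)$, this sum lies in
$$\mathbb Q(\zeta_{2^{k-l}})\cap\mathbb Q(\zeta_{jN'})=\mathbb Q(\zeta_{2^{\min(l,\,k-l)}})\subseteq\mathbb Q(\zeta_{2^r}).$$
By Newton's identities, the product also lies in $\mathbb Q(\zeta_{2^r})$. Since $r\ge1$, a root of unity of $2$-power order in this field has order dividing $2^r$. ∎

### 6.3. Proof of Theorem C

By Theorem A(2), $N'$ divides $D=D_0^2$. Put $n=v(D_0)$ and suppose that $k>2n$. Then $n\ge1$ by (F4), so $k\ge3$. By Proposition 4.1, there is a top object $X$ of odd dimension.

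Put $e=k-n$ and $r=\lfloor k/2\rfloor$. Then $e\ge n+1$ and $e>r$. Since $q(A)=0$,
$$b(A,X)=q(AX)-D_0d_Xh_X,\qquad b(A,A)=q(A^2).$$
The element $D_0d_Xh_X$ has order $2^e$. So Lemma 6.2(3) gives
$$\operatorname{ord}b(A,X)=2^e,\qquad \operatorname{ord}b(A,A)<2^e. \tag{4}$$

Choose $y,z\in K$ such that $b(y,z)$ has the largest possible order $2^j$. Then $e\le j\le2n$, by (4) and Lemma 6.1. Put $m=2n-j$ and $b'=2^mb$. Note that $e-m\ge 2e-2n\ge2$.

For each $x\in K$, there is an integer $c_x$ with $b(x,z)=c_x\,b(y,z)$. Apply Lemma 6.1 to the derivations
$$\delta_1=b(x,\cdot)-c_x\,b(y,\cdot),\qquad \delta_2=b(y,\cdot)$$
and the element $z$. It gives $2^m\delta_1=0$, that is, $b'(x,\cdot)=c_x\,b'(y,\cdot)$. Therefore the group
$$\Gamma=K/\{x: b'(x,\cdot)=0\}$$
is cyclic of order $2^{j-m}$, generated by $y$. The form $b'$ is nondegenerate on $\Gamma$, so $b'(g,g)$ has order $2^{j-m}$ for every generator $g$. By (4), the image of $A$ in $\Gamma$ has order at least $2^{e-m}$.

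*Suppose $j=e$.* Then $A$ generates $\Gamma$. So $b'(A,A)$ has order $2^{e-m}>1$, and $b(A,A)$ has order $2^e$. This contradicts (4).

*Suppose $j>e$.* Then $e-m=e+j-2n\ge3$ and $j-m\ge4$. The automorphism $\psi$ of Lemma 6.2(2) acts on $\Gamma$ as multiplication by an integer $\mu$. Since $\psi$ multiplies $b'$ by $9$, we have $\mu^2\equiv9\pmod{16}$. On the other hand, $\psi$ fixes the image of $A$, whose order is at least $8$. So $\mu\equiv1\pmod 8$, and hence $\mu^2\equiv1\pmod{16}$. This is again a contradiction.

Hence $k\le2n$, and $N$ divides $D_0^2$. ∎

**Remark.** Integrality cannot be weakened to $\dim\mathcal C\in\mathbb Z$ in Theorem C. The de-equivariantization of $\mathcal C(\mathfrak{sl}_2,4)$ by $\operatorname{Rep}(\mathbb Z/2)$ has dimension $6$. Its center contains $\mathcal C(\mathfrak{sl}_2,4)$, and hence a twist of order $8$, which does not divide $36$. For every spherical fusion category with $\dim\mathcal C\in\mathbb Z$, Theorem A applied to $Z(\mathcal C)$ gives $\operatorname{FSexp}\mathcal C\mid4(\dim\mathcal C)^2$.
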